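\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title{Search and Competition with Resumable Investigations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve an oligopoly model in which a consumer pays to visit each of $N$ firms, learns about visited products gradually and at a cost, and may return to any of them to resume learning. Her optimal protocol, for every $N$ and after every history, is given by one scalar differential equation with jumps. She always investigates the current leader, lowers her reservation value after each visit, and reconsiders rejected products before trying new ones. The pricing game has a generically unique symmetric pure-strategy equilibrium. With active search, the price equals the ratio of purchases to investigations, divided by twice the information cost. In a covered market, the price is weakly increasing in the search cost and falls at least as fast as the inverse square root of the information cost, except at one explicit threshold. There consumers stop investigating the last firm, and the price jumps up.
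\end{abstract}

\noindent\textbf{\textit{JEL Classifications:}} C72; D43; D83

\newpage
\section{Introduction}

In the standard model of sequential consumer search, a visit to a firm reveals everything about its product. A consumer who leaves has nothing more to learn there, and she comes back only to buy. Actual shoppers behave differently. A house hunter tours one property, sees a second, and returns to the first with a tape measure before deciding whether a third is worth the drive. She bears one cost to reach a product and another to learn about it, and she chooses how much of each to bear as she goes.

Jain and Whitmeyer (2021) separate these two costs. In their model a visit costs $c$, and the consumer's valuation then follows a Brownian motion for as long as she pays to watch it, at a cost of $\kappa$ per unit of variance. With active search the equilibrium price is $\sqrt{c/\kappa}$, so the two frictions move prices in opposite directions. Their market has a continuum of firms. A fresh product is always available, no one ever returns, and the consumer's problem is stationary.

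With finitely many firms this simplicity is lost. The consumer's state is the vector of her current valuations, and she must decide at each instant which product to study, whether to visit another, and whether to stop. Because she can buy without completing an inspection, the index rule of Weitzman (1979) does not apply. Even without visit costs she faces the multidimensional free-boundary problem of Ke, Shen, and Villas-Boas (2016). How should she search? Does the pricing game have an equilibrium? Do the two frictions still work in opposite directions?

We answer these questions for any number of firms. Theorem \ref{main} gives the consumer's value function and an optimal protocol after every history. She investigates whichever product currently leads. When it falls to the level of an earlier product, she alternates between the two. She visits a new firm only when all of the old ones have fallen to a reservation level, and this level drops after every visit. Thus she sometimes returns to buy from a firm that she had left, although other firms remain unvisited. Weitzman's rule excludes this behavior when firms are identical, and De los Santos, Horta\c{c}su, and Wildenbeest (2012) find it in browsing data.

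Theorem \ref{eqm} solves the pricing game. A symmetric pure-strategy equilibrium exists and, outside one knife-edge case, is unique. With active search, its price is
\[
p=\frac{1}{2\kappa}\cdot\frac{\text{probability of a purchase}}{\text{expected number of products investigated}}\text{ .}
\]
As the number of firms grows, it converges to $\sqrt{c/\kappa}$.

Theorem \ref{statics} compares the two frictions in a covered market. The elasticity of the price with respect to $c$ lies between $0$ and $1/2$, and its elasticity with respect to $\kappa$ lies between $-1$ and $-1/2$. The contrast found by Jain and Whitmeyer therefore survives, with one exception. When $\kappa c$ reaches $(N-2)/(4N)$, consumers who arrive at the last firm start to buy without investigating. Their demand becomes locally inelastic, and a small increase in \emph{either} friction raises the price discontinuously. Market size also matters for disclosure policy: when search is cheap, making information cheaper hurts consumers if there are two or three firms and helps them if there are four or more.

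After reviewing the literature, we set out the model in Section \ref{model}. Section \ref{consumer} solves the consumer's problem, Section \ref{firms} solves the pricing game, and Section \ref{discussion} concludes. The proofs are in the appendix.

\subsection{Related Work}

The closest paper is Jain and Whitmeyer (2021), whose observable-price model we adopt with finitely many firms. The learning technology is due to Branco, Sun, and Villas-Boas (2012), who study one product. The market structure is that of Wolinsky (1986) and Anderson and Renault (1999). In that model, existence of a pure-strategy equilibrium requires conditions on the distribution of match values; see Li (2026) for a recent treatment.

Ke, Shen, and Villas-Boas (2016) let a consumer shift her attention among several products, with no visit costs. They solve the two-product problem, show that it is optimal to investigate the better product, and take up larger choice sets in an extension. The case of Theorem \ref{main} with two products and no unvisited firm is theirs, as is the idea of reducing the problem to an ordinary differential equation along the set of ties. We know of no earlier solution for an arbitrary number of products with arbitrary current values, and of none that includes visit costs. Ke and Villas-Boas (2019) show that under Bayesian learning about binary values it can be optimal to investigate the worse product. Ke, Tang, Villas-Boas, and Zhang (2020) study a consumer who observes all products at once, a problem with no known closed form.

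Our consumer faces a Pandora's problem with nonobligatory inspection (Doval, 2018). With one-shot inspections and heterogeneous boxes that problem is NP-hard (Fu, Li, and Liu, 2023), and Beyhaghi and Cai (2023) describe the structure of its solution. Keeping the last option as an uninspected fallback is a familiar feature of that literature. Zhang (2026) allows inspection in stages but requires that it be completed before purchase, which restores an index rule, and studies pricing with infinitely many firms. Following the leader in continuous time is standard for bandits (Mandelbaum, 1987), although there each arm has its own index. Janssen and Parakhonyak (2014) obtain nonstationary reservation values from a different source, costly revisits.

Fishman and Lubensky (2018) and Guo (2021) also combine search costs with learning costs, using a single learning decision at each firm. The former find that higher learning costs can lower prices, whereas in the latter the two costs have similar effects.

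\section{The Model}\label{model}

There are $N\ge2$ firms with zero production costs and a unit mass of consumers with unit demand. Firms simultaneously choose nonnegative prices. A consumer has prior value $\mu$ for each product and an outside option $a\in[-\infty,\infty)$. When $a=-\infty$ we say that the market is \emph{covered}.

A consumer meets firms in uniformly random order. Her first visit is free, and each visit to a new firm costs $c>0$. On visiting firm $i$ she sees its price $p_i$, so her net valuation $U_i$ starts at $\mu-p_i$. At each instant she may investigate one visited firm $I_t$, at flow cost $\gamma>0$. Then
\[
dU_i=\sigma\,\mathbf 1\{I_t=i\}\,dW_t\text{ ,}
\]
where $W$ is a standard Brownian motion. Returning to a visited firm is free. She finishes by buying from a visited firm $i$, which gives her $U_i$, or by taking $a$.

Formally, a \emph{protocol} consists of a filtered probability space carrying $W$, a progressively measurable process $I$, stopping times for the visits, a final stopping time with finite mean, and a final choice. Let $\kappa\coloneqq\gamma/\sigma^2$. Like Jain and Whitmeyer, we assume that $c<1/(4\kappa)$.

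We study symmetric pure-strategy equilibria. A consumer expects every unvisited firm to charge the equilibrium price $p$, even after she sees a deviation. We write $v\coloneqq\mu-p$. Consumers use the optimal protocol of Theorem \ref{main}, which fixes what they do when they are indifferent.

\subsection{A Choice of Units}

Measure money in units of $1/(2\kappa)$ and time in units of $1/(2\kappa\sigma)^2$. Then $\sigma=1$, the flow cost is $1/2$, and the search cost is $2\kappa c$. In Section \ref{consumer} and the appendix we use these units and write $c$ for the rescaled search cost, so that $0<c<1/2$. The results of Section \ref{firms} are stated in the original units.

\section{A Consumer's Behavior}\label{consumer}

A \emph{state} $(u;n)$ lists the current values $u$ of the visited firms and the number $n$ of unvisited firms. Let $\bar u\coloneqq\max_iu_i$. One firm with value $\bar u$ is the \emph{leader}, and the other visited firms are \emph{followers}. Search is \emph{active} if $v>a-1/2+\sqrt{2c}$. If it is not, we set $n=0$ in the construction that follows.

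For $\pi\in[0,1/2]$ define
\[
\rho(\pi)\coloneqq\min\left\{1,\sqrt{\frac{2c}{1-2\pi}}\right\},\qquad
s(\pi)\coloneqq\begin{cases}(1-\pi)\rho(\pi),&\pi\le 1/2-c\\ 1/2+c,&\pi\ge1/2-c\end{cases}\text{ ,}
\]
with $\rho(1/2)=1$. The function $s$ is continuous. It increases strictly from $\sqrt{2c}$ to $1/2+c$ on $[0,1/2-c]$.

To each state we attach a \emph{profile}, a right-continuous function $\pi(y)$ of a level $y\in\mathbb R$. It is built from the bottom up. Let $n(y)$ be $n$ minus the number of jumps made up to level $y$, and let
\[
K(y)\coloneqq1+\#\{\text{followers with value above }y\}+n(y)\text{ .}
\]
\begin{itemize}[leftmargin=*]
\item \textbf{Start.} If $a$ is finite, $\pi(y)=0$ for $y\le a-1/2$. If $a=-\infty$, $\pi(y)=1/N$ for all sufficiently low $y$.
\item \textbf{Flow.} From there, and between jumps,
\begin{equation}\label{flow}
(1-\pi)\,\pi'=1-K\pi\text{ .}
\end{equation}
When $K=1$ this means that $\pi$ rises at unit rate until it reaches $1$, where it stays.
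\item \textbf{Jump.} If fewer than $n$ jumps have been made and $y+s(\pi)$ reaches $v$, then $\pi$ drops to $(1-\rho(\pi))\pi$.
\end{itemize}

The quantity $1-K\pi$ solves a homogeneous linear equation while $K$ is constant, and it rises when $K$ or $\pi$ drops. Hence $K\pi\le1$ throughout. It follows that $0\le\pi'\le1$, and that $\pi\le1/2$ until the last jump. The function $y+s(\pi(y))$ rises at rate at least one between jumps and falls strictly at each jump. So there are exactly $n$ jumps, at distinct levels below $v-\sqrt{2c}$. Call the highest of them the \emph{entry level} $e$, with $e=-\infty$ if $n=0$. The profile does not depend on the leader's value.

Finally, let $h(y)\coloneqq a$ for $y\le a-1/2$, and otherwise define
\[
h(y)\coloneqq y+\frac{(1-\pi(y))^2}{2}\text{ .}
\]
For $y_1\le y_2$, let
\[
S(y_1,y_2)\coloneqq\exp\left(-\int_{y_1}^{y_2}\frac{K(y)}{1-\pi(y)}dy\right)\prod_{\text{jumps in }(y_1,y_2]}(1-\rho)\text{ ,}
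\]
where $\rho$ is evaluated just below the jump.

\begin{theorem}\label{main}
The consumer's maximal payoff in state $(u;n)$ is
\begin{equation}\label{value}
V_n(u)=\begin{cases}h(\bar u),&\bar u\ge e\\ V_{n-1}(u,v)-c,&\bar u<e\end{cases}\text{ .}
\end{equation}
The following protocol is optimal. If $\bar u\le e$, she visits a new firm. If $\bar u>e$, she buys from the leader when $\pi(\bar u)=1$, takes her outside option when $\bar u\le a-1/2$, and otherwise investigates the leader. She buys from visited firm $j$ with probability $\partial V_n/\partial u_j$, which equals $\pi(u_j)S(u_j,\bar u)$ when $\bar u\ge e$.
\end{theorem}

The consumer travels through the profile from the top down. Investigating the leader either produces a sale or drags it down to the next product, after which the two are dragged down together. When the common level reaches a jump, a new firm is visited. That firm wins outright with probability $\rho$ and otherwise falls into the tie. At level $y$, then, $K(y)$ firms are tied. Each of them makes the sale with probability $\pi(y)$, and one of them is bought as soon as it opens a lead of $1-\pi(y)$. The number $S(y,\bar u)$ is the probability that her search gets as far down as $y$.

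With $n=0$, the theorem solves the problem of Ke, Shen, and Villas-Boas for any number of equally informative products. For example, with $N$ tied products and no outside option, the required lead is $(N-1)/N$. With $n>0$, the difficulty is that a visit changes the value of learning about every product, and learning changes the best moment to visit. The heart of the proof is that this feedback never makes it worthwhile to investigate a follower.

\subsection{The Path of Search}

Suppose that search is active and that every firm offers $v$. The profile of the state $(v;N-1)$ has jumps at levels $e_N<\dots<e_2$. Let $\pi_m$ be its value just below $e_m$, and write
\[
\rho_m\coloneqq\rho(\pi_m),\qquad s_m\coloneqq s(\pi_m)=v-e_m,\qquad \tilde\pi_m\coloneqq(1-\rho_m)\pi_m\text{ .}
\]
Integrating (\ref{flow}) gives a one-dimensional recursion. In a covered market $\pi_N=1/N$. Otherwise $\pi_N$ solves the first equation below, and in either case the second determines $\pi_{N-1},\dots,\pi_2$:
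\begin{equation}\label{rec}
s_N+\int_0^{\pi_N}\frac{1-z}{1-Nz}dz=v-a+\frac12,\qquad
s_m+\int_{\tilde\pi_{m+1}}^{\pi_m}\frac{1-z}{1-mz}dz=s_{m+1}\text{ .}
\end{equation}
Both $s_m$ and $\pi_m$ increase in $m$, and $\pi_m<1/2-c$ for $m<N$. Set $q_m\coloneqq\pi_m+s_m$ for $m\ge2$. Also set $s_1\coloneqq s_2$ and $q_1\coloneqq\tilde\pi_2+s_2$.

\begin{proposition}\label{path}
The consumer visits her $m$th firm when the first $m-1$ have all fallen to $e_m$. This happens with probability $R_m=S(e_m,v)$, where $R_1\coloneqq1$ and
\begin{equation}\label{reach}
R_2=1-\frac{s_2}{1-\tilde\pi_2},\qquad
\frac{R_{m+1}}{R_m}=\frac{(1-\rho_m)(1-m\pi_m)}{1-m\tilde\pi_{m+1}}\quad(2\le m<N)\text{ .}
\end{equation}
Conditional on the visit, she eventually buys from that firm with probability $\min\{1,q_m\}$. She investigates every firm that she visits, except that if $\pi_N\ge1/2-c$ she buys from the $N$th firm on arrival.
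\end{proposition}

Because $e_{m+1}<e_m$, a consumer who is disappointed by her $m$th firm does not move on at once. She first reopens her investigations of all the earlier firms, and with positive probability she buys from one of them.

\section{The Firms' Pricing Game}\label{firms}

We return to the original units, keeping $\pi_m$ and $R_m$ as defined in the rescaled model. Let $B$ be the probability that a consumer buys, and let $M$ be the expected number of products that she investigates. By Proposition \ref{path},
\begin{equation}\label{M}
M=\sum_{m=1}^{N}R_m\ \text{ if }\ \pi_N<\tfrac12-2\kappa c,\qquad
M=\sum_{m=1}^{N-1}R_m\ \text{ if }\ \pi_N>\tfrac12-2\kappa c\text{ .}
\end{equation}
At equality the last firm is on the margin of being investigated, and we allow $M$ to be any number between the two sums.

\begin{theorem}\label{eqm}
If $\mu-a\le-1/(4\kappa)$, there is no trade. Otherwise a symmetric pure-strategy equilibrium exists.
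\begin{enumerate}[label=(\roman*)]
\item If $\mu-a\le2\sqrt{c/\kappa}-1/(4\kappa)$, consumers visit one firm and the price is the monopoly price $(\mu-a)/2+1/(8\kappa)$.
\item If $\mu-a>2\sqrt{c/\kappa}-1/(4\kappa)$, search is active and the equilibrium prices are exactly the solutions of
\begin{equation}\label{price}
p=\frac{1}{2\kappa}\cdot\frac{B}{M}\text{ .}
\end{equation}
\end{enumerate}
The equilibrium price is unique unless the market is covered and $\kappa c=(N-2)/(4N)$, in which case the equilibrium prices form an interval.
\end{theorem}

The formula has a simple explanation. A small price increase lowers the purchase probability of every consumer who investigates the firm at the same rate, $2\kappa$, wherever the firm stands in her search order. It has no effect on a consumer who buys on arrival. So sales are proportional to $B$, and the slope of demand is proportional to $2\kappa M$.

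Large deviations require more work. A firm that raises its price substantially is set aside by its visitors, who may come back after their other options have deteriorated. We bound the hazard rate of this returning demand and show that such deviations do not pay.

\begin{corollary}\label{limit}
With active search, $p\ge\sqrt{c/\kappa}$, and $p\to\sqrt{c/\kappa}$ as $N\to\infty$.
\end{corollary}

Thus the price found by Jain and Whitmeyer is the limit of the oligopoly prices, and their condition for active search holds unchanged for every $N$.

\subsection{Comparative Statics}

We now take the market to be covered. Then $B=1$, and $M$ depends only on $N$ and $\kappa c$.

\begin{theorem}\label{statics}
Let the market be covered. If $N=2$, then $p=1/(2\kappa)$. If $N\ge3$, the price is smooth on each side of the threshold $\kappa c=(N-2)/(4N)$, where
\[
0<\frac{\partial\ln p}{\partial\ln c}\le\frac12\qquad\text{and}\qquad-1<\frac{\partial\ln p}{\partial\ln\kappa}\le-\frac12\text{ .}
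\]
As $\kappa c$ crosses the threshold from below, the price jumps up by the factor $1+R_N/\sum_{m<N}R_m$. For fixed $c$ and $\kappa$, the price is strictly decreasing in $N$.
\end{theorem}

An increase in $\kappa$ has two effects. It steepens the demand of each investigating consumer, and it reduces the number of investigations. Away from the threshold, the second effect offsets at most half of the first. At the threshold a positive mass of investigations disappears at once. With three firms, (\ref{rec}) and (\ref{reach}) give a jump of about nine percent.

A duopoly is always beyond the threshold. When a consumer must buy one of two products, learning about the first is a perfect substitute for learning about the second, and it can be done before paying for the visit.

\begin{proposition}\label{welfare}
Let the market be covered and fix $N$. For all sufficiently small $\kappa c$, consumer welfare is strictly increasing in $\kappa$ if $N\le3$ and strictly decreasing in $\kappa$ if $N\ge4$.
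\end{proposition}

Cheaper information improves matches and raises prices. With few firms the price effect is the larger one.

\section{Discussion}\label{discussion}

A consumer who can resume her investigations faces a problem with one state variable for each firm, yet its solution is one-dimensional. The solution delivers return visits, falling reservation values, and a price that can be read off from the ratio of purchases to investigations. It also shows how far the distinction between search and information frictions extends. In a covered market the two push prices in opposite directions until they jointly cause consumers to skip an investigation. At that point both create market power.

Several questions remain open. We allow arbitrary values for visited firms, but we require that unvisited firms look alike and that all products be equally costly to learn about. We do not treat asymmetric or mixed equilibria, or prices that are hidden until after learning. Our comparative statics are proved for covered markets only. Finally, the results of Ke and Villas-Boas (2019) imply that some other learning technologies call for a different protocol.

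\section*{References}
\begingroup\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt\parsep=0pt}
\item Anderson, S. P., and R. Renault (1999). Pricing, product diversity, and search costs: A Bertrand--Chamberlin--Diamond model. \emph{RAND Journal of Economics} 30, 719--735.
\item Barlow, M., J. Pitman, and M. Yor (1989). On Walsh's Brownian motions. \emph{S\'eminaire de Probabilit\'es XXIII}, 275--293.
\item Beyhaghi, H., and L. Cai (2023). Pandora's problem with nonobligatory inspection: Optimal structure and a PTAS. \emph{STOC}. arXiv:2212.01524.
\item Branco, F., M. Sun, and J. M. Villas-Boas (2012). Optimal search for product information. \emph{Management Science} 58, 2037--2056.
\item De los Santos, B., A. Horta\c{c}su, and M. R. Wildenbeest (2012). Testing models of consumer search using data on web browsing and purchasing behavior. \emph{American Economic Review} 102, 2955--2980.
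\item Doval, L. (2018). Whether or not to open Pandora's box. \emph{Journal of Economic Theory} 175, 127--158.
\item Fishman, A., and D. Lubensky (2018). Learning match quality. Working paper.
\item Freidlin, M., and S.-J. Sheu (2000). Diffusion processes on graphs: Stochastic differential equations, large deviation principle. \emph{Probability Theory and Related Fields} 116, 181--220.
\item Fu, H., J. Li, and D. Liu (2023). Pandora box problem with nonobligatory inspection: Hardness and approximation scheme. \emph{STOC}. arXiv:2207.09545.
\item Guo, L. (2021). Endogenous evaluation and sequential search. \emph{Marketing Science} 40, 413--427.
\item Jain, V., and M. Whitmeyer (2021). Search and competition with flexible investigations. arXiv:2104.13159.
\item Janssen, M. C. W., and A. Parakhonyak (2014). Consumer search markets with costly revisits. \emph{Economic Theory} 55, 481--514.
\item Ke, T. T., Z.-J. M. Shen, and J. M. Villas-Boas (2016). Search for information on multiple products. \emph{Management Science} 62, 3576--3603.
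\item Ke, T. T., W. Tang, J. M. Villas-Boas, and Y. Zhang (2020). Parallel search for information. arXiv:1905.06485.
\item Ke, T. T., and J. M. Villas-Boas (2019). Optimal learning before choice. \emph{Journal of Economic Theory} 180, 383--437.
\item Li, Y. (2026). Equilibrium existence in oligopoly pricing and consumer search. arXiv:2610.34578.
\item Mandelbaum, A. (1987). Continuous multi-armed bandits and multiparameter processes. \emph{Annals of Probability} 15, 1527--1556.
\item Weitzman, M. L. (1979). Optimal search for the best alternative. \emph{Econometrica} 47, 641--654.
\item Wolinsky, A. (1986). True monopolistic competition as a result of imperfect information. \emph{Quarterly Journal of Economics} 101, 493--511.
\item Zhang, Y. (2026). Nested search. arXiv:2602.03720.
\end{list}
\endgroup

\appendix
\section{Omitted Proofs and Derivations}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

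\subsection{Preliminaries}

Write $\ell\coloneqq1-\pi$. Primes denote derivatives with respect to the level $y$. By (\ref{flow}), between jumps,
\begin{equation}\label{hprime}
h'=K\pi\qquad\text{and}\qquad(1-K\pi)'=-\frac K\ell(1-K\pi)\text{ ,}
\end{equation}
where the second equation holds above the starting level and wherever $K$ is constant. On a stretch with $K=1$, $S(y_1,y_2)=\ell(y_2)/\ell(y_1)$.

At a jump, $\pi$, $\ell$, and $K$ denote the values just below it, and tildes denote the values just above. Thus $K\ge2$, $\tilde\pi=(1-\rho)\pi$, and $\tilde\ell=\ell+\rho\pi$. If $\rho<1$, then
\[
\rho^2(1-2\pi)=2c,\qquad s=\rho\ell,\qquad\frac{d\rho}{d\pi}=\frac{\rho}{1-2\pi},\qquad\frac{ds}{d\pi}=\eta\coloneqq\frac{\rho\pi}{1-2\pi}\text{ .}
\]
We use two identities, both checked by expanding. The first holds for every $\lambda$:
\begin{gather}
2\lambda\ell+(1-\lambda)^2\ell^2=\bigl(1-(1-\lambda)\pi\bigr)^2+\lambda^2(1-2\pi)\text{ ,}\label{id1}\\
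\tilde\ell(1-\rho-\eta)+\eta\bigl(1-(K-1)\tilde\pi\bigr)=(1-\rho)\bigl(\ell+\eta(1-K\pi)\bigr)\text{ .}\label{id2}
\end{gather}

The next lemma describes how the profile responds to its data. Let $\theta$ be either the value of a follower or a finite outside option $a$. In the second case, restrict $a$ to values for which search is active. Let $y_\theta\coloneqq\theta$ in the first case and $y_\theta\coloneqq a-1/2$ in the second. Below $y_\theta$, $\pi$ does not depend on $\theta$. For $y>y_\theta$, put $\alpha(y)\coloneqq\partial h(y)/\partial\theta$ and $\beta(y)\coloneqq\partial^2h(y)/\partial\theta^2$.

\begin{lemma}\label{sens}
The jump levels are continuous and nondecreasing in $\theta$. For given levels, the following hold at all but finitely many values of $\theta$.
\begin{enumerate}[label=(\roman*)]
\item $\alpha\ge0$, and $\partial S(y_1,y_2)/\partial\theta\ge0$ for $y_\theta<y_1<y_2$.
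\item If $\theta$ is a follower's value, then $\alpha(y)=\pi(\theta)S(\theta,y)$, $0\le\beta\le1$, and $\alpha\le\pi(\theta)\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each jump level solves $y+s(\pi(y))=v$, and the left side has slope at least one. Hence the jump levels, and the values of $\pi$ just below them, are continuous in $\theta$. Consider an open interval of $\theta$ on which two things stay fixed: the order of the jump levels, the followers' values, the starting level and the given levels; and the set of jumps with $\rho=1$. On such an interval all quantities are smooth. We show at the end that finitely many intervals suffice.

A jump with $\rho=1$ occurs at $v-1/2-c$ and resets $\pi$ to zero, so $\alpha=\beta=0$ above it. The same is true at levels where $\pi=1$, and at all levels if $\theta$ is the value of a follower below $a-1/2$. The claims are trivial in these cases, and we exclude them.

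\emph{Between jumps.} Since $\partial\pi/\partial\theta=-\alpha/\ell$, differentiating $h'=K\pi$ gives
\begin{equation}\label{var}
\alpha'=-\frac K\ell\alpha,\qquad\beta'=\frac K\ell\left(\frac{\alpha^2}{\ell^2}-\beta\right)\text{ .}
\end{equation}

\emph{At the start.} If $\theta=a$, then $h(a-1/2)=a$ and $h'(a-1/2)=0$ give $\alpha=1$. If $\theta$ is a follower's value, then $h'$ drops at $\theta$ from $K\pi$ to $(K-1)\pi$, where $K$ is the count just below $\theta$. Hence $\alpha(\theta+)=\pi(\theta)$. Differentiating this identity in $\theta$ gives
\[
\beta(\theta+)=\pi'(\theta-)-\alpha'(\theta+)=\frac{1-K\pi}{\ell}+\frac{(K-1)\pi}{\ell}=1\text{ .}
\]

\emph{At a jump.} Let $z$ be its level, and let $-\delta$ be the total derivative in $\theta$ of $\pi(z-)$. From $z+s(\pi)=v$ we get $dz/d\theta=\eta\delta$. The chain rule gives $-\delta=-\alpha/\ell+\eta\delta(1-K\pi)/\ell$, that is,
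\begin{equation}\label{delta}
\alpha=\delta\bigl(\ell+\eta(1-K\pi)\bigr)\text{ .}
\end{equation}
The total derivative of $\tilde\pi$ is $-\delta(1-\rho-\eta)$. Applying the chain rule above the jump, and then (\ref{id2}) and (\ref{delta}),
\begin{equation}\label{ajump}
\tilde\alpha=\delta\Bigl[\tilde\ell(1-\rho-\eta)+\eta\bigl(1-(K-1)\tilde\pi\bigr)\Bigr]=(1-\rho)\alpha\text{ .}
\end{equation}
With (\ref{var}), this proves that $\alpha(y)=\alpha(y_\theta+)S(y_\theta,y)$. In particular $\alpha>0$ and $\delta>0$.

Now differentiate (\ref{ajump}) totally in $\theta$:
\[
\tilde\beta-\frac{(K-1)\tilde\alpha}{\tilde\ell}\eta\delta=(1-\rho)\left(\beta-\frac{K\alpha}{\ell}\eta\delta\right)+\frac{\rho\alpha\delta}{1-2\pi}\text{ .}
\]
Rearranging,
\begin{equation}\label{bjump}
\tilde\beta=(1-\rho)\beta+\rho\chi\frac{\alpha\delta}{1-2\pi},\qquad\chi\coloneqq1-(1-\rho)\pi\left(\frac K\ell-\frac{K-1}{\tilde\ell}\right)\text{ .}
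\end{equation}
Since $K\pi\le1$ and $K\ge2$,
\[
0\le\pi\left(\frac K\ell-\frac{K-1}{\tilde\ell}\right)=\frac\pi\ell+\rho\cdot\frac{(K-1)\pi}{\ell}\cdot\frac{\pi}{\tilde\ell}\le1+\rho\text{ ,}
\]
and so $0\le\chi\le1$.

\emph{Lower bounds.} By (\ref{var}), $(\beta/\alpha)'=K\alpha/\ell^3\ge0$. By (\ref{ajump}) and (\ref{bjump}), $\beta/\alpha$ does not fall at a jump. Thus $\beta/\alpha$ is nondecreasing in $y$. Because $S(y_1,y_2)=\alpha(y_2)/\alpha(y_1)$, this proves (i). For a follower, $\beta/\alpha$ starts at $1/\pi(\theta)$, which proves the lower bounds in (ii).

\emph{Upper bound.} For a follower we claim that $\alpha\le1-K\pi$ at all levels above $\theta$. This holds just above $\theta$, because $K\pi\le1$ held just below it, where $K$ was larger by one. While $K$ is constant, both sides solve the same linear equation. When $K$ drops, the right side rises and the left side does not. This proves the claim.

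It follows that $\alpha\le\ell$, so (\ref{var}) preserves the bound $\beta\le1$. At a jump, $\alpha\le1-2\pi$, and (\ref{delta}) gives $\delta\le\alpha/\ell\le1$. Hence (\ref{bjump}) gives $\tilde\beta\le(1-\rho)\beta+\rho\le1$.

\emph{Finitely many intervals.} Argue by induction over the jumps, from the bottom. Given the result for lower jumps, $\alpha\ge0$ below the next one. Its level is therefore nondecreasing in $\theta$, and the value of $\pi$ just below it is nonincreasing. So the level changes its position relative to any fixed number at most twice, and the same holds for the position of $\pi$ relative to $1/2-c$. It passes a follower's value $\theta$ only once, since a jump below $\theta$ does not depend on $\theta$. The level at which $\pi$ reaches $1$ is monotone in $\theta$ as well. This gives a finite partition.
\end{proof}

\subsection{Theorem \ref{main} Proof}

Take (\ref{value}) as the definition of $V_n$. Define $P_j\coloneqq\pi(u_j)S(u_j,\bar u)$ if $\bar u\ge e$. Otherwise let $P_j$ be its value in the state $(u,v;n-1)$. Hats refer to the profile of that state.

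When search is active, $n\ge1$ and $\bar u\ge e$, the two profiles coincide below $e$. Indeed, they have the same $K$ there, since the firm with value $v$ is counted as unvisited in one and as visited in the other. In particular, $\hat\pi$ makes all of its $n-1$ jumps below $e$.

\begin{claim}\label{match}
If $\bar u=e$, the two branches of the definition agree, both for $V_n$ and for each $P_j$.
\end{claim}
\begin{proof}
Let $\pi,\ell,\rho,s$ refer to the jump at $e$. On $[e,v]$ we have $\hat K=1$, so $\hat\ell(v)=(\ell-s)^+=(1-\rho)\ell$. Therefore
\[
\hat h(v)-c=e+s+\tfrac12(1-\rho)^2\ell^2-c=e+\tfrac12\tilde\ell^{\,2}=h(e)\text{ .}
\]
The middle equality is (\ref{id1}) with $\lambda=\rho$ if $\rho<1$, and it is immediate if $\rho=1$. Moreover $\hat S(e,v)=1-\rho$, which is exactly the factor that the jump at $e$ contributes to $P_j$.
\end{proof}

\begin{claim}\label{smooth}
As a function of $u_j$, $V_n$ is continuously differentiable with derivative $P_j\in[0,1]$, and $P_j$ is nondecreasing and $1$-Lipschitz.
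\end{claim}
\begin{proof}
We use induction on $n$ and fix the other coordinates. The entry level is continuous and nondecreasing in $u_j$ while $j$ is a follower, and it is constant once $j$ leads. So the line splits into finitely many intervals, on each of which one of three cases applies.

If $\bar u<e$, the induction hypothesis applies. If $\bar u\ge e$ and $j$ is a follower, Lemma \ref{sens}(ii) applies. If $\bar u\ge e$ and $j$ leads, then $\partial V_n/\partial u_j=h'(u_j)=\pi(u_j)$, which has slope $0$ or $1$.

It remains to check that $V_n$ and $P_j$ are continuous. When $u_j$ crosses a jump, the factor $1-\rho$ merely passes from $S$ to $\pi(u_j)$. When $j$ ties for the lead, the profile does not depend on which of the tied firms is called the leader. When $\bar u=e$, Claim \ref{match} applies.
\end{proof}

\begin{claim}\label{ineq}
$V_n(u)\ge\max\{\bar u,a\}$, and $V_n(u)\ge V_{n-1}(u,v)-c$ whenever a firm is unvisited.
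\end{claim}
\begin{proof}
We have $h(y)\ge y$, and $h\ge a$ because $h$ is nondecreasing. This proves the first inequality when $\bar u\ge e$. If $\bar u<e$, then $V_n(u)=\hat h(v)-c\ge v-c>\bar u$. For finite $a$, put $x\coloneqq v-a+1/2>\sqrt{2c}$. Since $\hat\pi(v)\le\min\{x,1\}$, we get $\hat h(v)\ge a+\min\{x,1\}^2/2>a+c$.

Turn to the second inequality. If search is inactive, then $V_n=V_0$, and a firm with value below $a-1/2$ has no effect on $V_0$. Claim \ref{smooth} then gives $V_0(u,v)-V_0(u)\le\frac12((v-a+1/2)^+)^2\le c$. If search is active and $\bar u\le e$, there is equality.

So let $\bar u>e$. Write $u\wedge y$ for the vector $u$ truncated at $y$. For $y\in[e,\bar u]$, define
\[
H(y)\coloneqq V_{n-1}(u\wedge y,v)-c\text{ .}
\]
By Claim \ref{match}, $H(e)=h(e)$. Both functions are Lipschitz on $[e,\bar u]$. It therefore suffices to show that $H'\le h'$ almost everywhere on the set where $H>h$. Let $k\coloneqq\#\{i:u_i>y\}$, so that $h'=k\pi$.

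If $y>v$, then $H=y+\hat\ell^2/2-c$ and $H'=k\hat\pi$. Here $H>h$ implies $\hat\pi<\pi$, as required.

If $y<v$, put $\lambda\coloneqq\min\{1,(v-y)/\hat\ell\}$. Then $\hat K=k+1$, and
\[
H=v+\tfrac12(1-\lambda)^2\hat\ell^2-c,\qquad H'=k(1-\lambda)\hat\pi\text{ .}
\]
If $\lambda=1$, then $H'=0$ and we are done. Suppose that $\lambda<1$. The function $y+s(\hat\pi(y))$ equals $v$ at $e$ and increases thereafter, so $v-y\le s(\hat\pi)$. This implies $\lambda^2(1-2\hat\pi)\le2c$: either $\hat\pi\le1/2-c$ and $\lambda\le\rho(\hat\pi)$, or else $1-2\hat\pi\le2c$. By (\ref{id1}),
\[
2(H-y)\le\bigl(1-(1-\lambda)\hat\pi\bigr)^2\text{ .}
\]
Since $2(h-y)=(1-\pi)^2$, the inequality $H>h$ implies $(1-\lambda)\hat\pi<\pi$. Hence $H'\le h'$.
\end{proof}

\emph{No protocol yields more than $V_n$.} Convolve $V_n$ with a smooth kernel. By Claim \ref{smooth}, the result has a bounded gradient, and its second derivative in each coordinate is at most $1$. Only one coordinate of $U$ moves at a time. It\^o's formula thus shows that between visits the smoothed function of $U_t$, minus $t/2$, is a supermartingale. Optional sampling applies because the final time has finite mean. Letting the kernel shrink gives the same conclusion for $V_n$, which is Lipschitz. By Claim \ref{ineq}, $V$ net of search costs does not rise at a visit, and $V$ dominates the final payoff. This proves the upper bound.

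\emph{The stated protocol yields $V_n$.} We use induction on $n$. The cases in which the consumer visits, buys or exits at once are immediate. Otherwise, let $\underline y\coloneqq\max\{e,a-1/2\}$. Let $Z=W+L$ be a Brownian motion reflected at zero, and define the level $Y_t$ by $\int_{Y_t}^{\bar u}K(y)dy=L_t$. Assign each excursion of $Z$, uniformly and independently, to one of the $K(Y)$ firms tied at $Y$. Let $I$ be the firm assigned, and put
\[
U_i\coloneqq\min\{u_i,Y\}+Z\,\mathbf 1\{I=i\}\text{ .}
\]
While $K$ is constant, $(Z,I)$ is Walsh's Brownian motion with $K$ equally likely rays. For each ray $i$, that process satisfies $d(Z\mathbf 1\{I=i\})=\mathbf 1\{I=i\}dW+dL/K$ (Barlow, Pitman, and Yor, 1989; Freidlin and Sheu, 2000). Since $dY=-dL/K$, we obtain $dU_i=\mathbf 1\{I=i\}dW$. So this is a protocol, and it always investigates a leader.

The profile of the current state agrees with $\pi$ up to $Y$ and has $K=1$ above it. The consumer therefore buys when $Z=\ell(Y)$, and she visits or exits when $Y=\underline y$. One of these occurs before $Z$ exceeds $1$, and hence in finite expected time.

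Let $\Lambda\coloneqq h(Y)+\pi(Y)Z+Z^2/2$. We have $dZ=dW-K\,dY$, $Z\,dY=0$ and $h'=K\pi$. Therefore
\[
d\Lambda=(\pi(Y)+Z)\,dW+\tfrac12dt\text{ .}
\]
At a purchase, $\Lambda=Y+Z$, which is the value of the product bought. At $Y=\underline y$, $\Lambda$ equals either $a$ or, by Claim \ref{match}, $V_{n-1}(u\wedge e,v)-c$. The expected payoff is thus $\Lambda_0=h(\bar u)$.

The same calculation shows that, for $y\in[\underline y,\bar u]$, the process $S(y,Y)(1-Z/\ell(Y))$ is a bounded martingale until $Y$ reaches $y$ or a purchase occurs. Hence the consumer reaches level $y$ without buying with probability $S(y,\bar u)$.

\emph{Purchase probabilities.} An optimal protocol for $u$ remains feasible when $u_j$ is changed. Its payoff is affine in $u_j$, with slope equal to its probability of buying $j$. This affine function lies below the differentiable function $V_n$ and touches it at $u$. So the slope is $P_j$. \qed

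\subsection{Proposition \ref{path} Proof}

Call the profile of $(v;N-1)$ the \emph{base profile}. It has $K=m$ on $(e_{m+1},e_m)$ and $K=1$ above $e_2$. Suppose that $m\ge2$ firms have been visited and that all of them stand at or above some $y\le e_m$. The profile of this state has the same $K$ as the base profile below $y$, so the two agree there. Theorem \ref{main} then gives the entry levels by induction on $m$.

On arrival, the $m$th firm leads the others by $s_m$. It is bought with probability $\min\{1,\pi_m+s_m\}$, and it falls to $e_m$ without being bought with probability $1-\rho_m$. The first firm is bought with probability $\pi(v)=q_1$. Together with the probability of reaching a level found above, this gives $R_m=S(e_m,v)$. Equation (\ref{reach}) follows from (\ref{hprime}).

Finally, $q_m<1$ if and only if $\rho_m<1$ for $m\ge2$. Also $q_1<1$, because $q_1<q_2<1$ if $\rho_2<1$, and $q_1=1/2+c$ otherwise. \qed

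\subsection{Theorem \ref{eqm} and Corollary \ref{limit} Proof}

If $\mu\le a-1/2$, the consumer exits at any nonnegative price. Assume from now on that $\mu>a-1/2$. Fix a candidate price $p$, and let one firm charge $p+\Delta$.

If search is inactive at $v=\mu-p$, a visitor buys with probability $v-a+1/2-\Delta$, truncated to $[0,1]$. A small positive price earns a positive profit. So $p$ is a best response if and only if $p=v-a+1/2$.

Now let search be active. The firm is equally likely to occupy each position $m$ in a consumer's order. It is reached in that position with probability $R_m$, which does not depend on $\Delta$. Let $D_m(\Delta)$ be the probability of a sale conditional on being reached. The firm's profit is proportional to
\[
\Pi(\Delta)\coloneqq(p+\Delta)\sum_{m=1}^NR_mD_m(\Delta)\text{ .}
\]

\begin{claim}\label{demand}
Each $D_m$ is Lipschitz. If $\Delta\le s_m$, then $D_m=\min\{1,q_m-\Delta\}$. For almost every $\Delta>s_m$, $-dD_m/d\Delta\ge D_m/\pi_N$.
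\end{claim}
\begin{proof}
By Theorem \ref{main}, $D_m$ is $P_j$ in the state reached on arrival, where $u_j=v-\Delta$. It is Lipschitz by Claim \ref{smooth}. If $\Delta\le s_m$, the firm leads and no further visit is due, which gives the formula.

Let $\Delta>s_m$. If $m\ge2$, the firm is a follower behind firms at $e_m$, and the entry level is at most $e_{m+1}<e_m$ (or is $-\infty$ if $m=N$). If $m=1$, the consumer at once visits a second firm, which becomes the leader. In both cases the profile agrees with the base profile below $u_j$. Hence $\pi(u_j)\le\max_i\pi_i=\pi_N$, and Lemma \ref{sens}(ii) gives the bound.
\end{proof}

We have $B=\sum_mR_mD_m(0)$. By Claim \ref{demand}, the one-sided first-order conditions at $\Delta=0$ say exactly that $p=B/M$, with $M$ as in (\ref{M}). At $\pi_N=1/2-c$, demand has a concave kink, and these conditions allow any $M$ between the two sums.

\begin{claim}
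If $p=B/M$, then $\Delta=0$ maximizes $\Pi$.
\end{claim}
\begin{proof}
On $[-p,s_2]$ total demand is concave and nonincreasing. So $\Pi$ is concave there, and $\Delta=0$ is optimal on this interval. We show that each term $(p+\Delta)D_m$ is nonincreasing for $\Delta>s_2$.

A consumer can fail to buy only after all $N$ firms have tied at $e_N$. From then on each firm sells with probability $\pi_N$. Thus
\begin{equation}\label{B}
B=1-R_N(1-\rho_N)(1-N\pi_N)\ge N\pi_N\text{ .}
\end{equation}
Since $M\le N$, it follows that $p\ge\pi_N$. For $\Delta>s_m$, the derivative of the $m$th term is therefore at most $D_m(1-p/\pi_N)\le0$.

If $s_2<\Delta<s_m$, then $m\ge3$ and $\pi_m\le1/3$. Hence $s_m\le(2/\sqrt3)\sqrt{2c}<2s_2$. Also $q_m-1\le c<s_2$, so $D_m=q_m-\Delta$. The derivative of the $m$th term is then $(\pi_m-p)+(s_m-2\Delta)<0$.
\end{proof}

Define $Q(v)\coloneqq v-a+1/2$ when search is inactive and $Q(v)\coloneqq B/M$ when it is active. At $\pi_N=1/2-c$, $Q(v)$ is an interval. We have shown that $p$ is an equilibrium price if and only if $p\in Q(\mu-p)$.

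In a covered market, $\pi_N=1/N$ and $Q$ does not depend on $v$. It is a single number unless $c=1/2-1/N$, which is $\kappa c=(N-2)/(4N)$ in the original units. This proves the theorem in that case.

\begin{claim}\label{mono}
Each $R_m$ is a continuous, nonincreasing function of $\pi_N\in(0,1/N]$.
\end{claim}
\begin{proof}
By (\ref{rec}) and (\ref{reach}), $R_m$ is a continuous function of $\pi_N$. As $a$ increases over the active range, $\pi_N$ falls continuously from $1/N$ to $0$. So it suffices to show that $R_m$ is nondecreasing in $a$. Locally, fix a level $y$ slightly above $e_m$ and write $R_m=S(e_m,y)S(y,v)$. The second factor is nondecreasing by Lemma \ref{sens}(i). The first is nondecreasing because $e_m$ and $\ell$ are.
\end{proof}

Now let $a$ be finite. By (\ref{rec}), $\pi_N$ increases with $v$. By Claim \ref{mono}, (\ref{B}) and (\ref{M}), $B$ is nondecreasing and $M$ is nonincreasing in $v$. So $Q$ is nondecreasing on the active range. It is continuous there apart from one possible upward jump, which the interval fills.

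When $\pi_N<1/2-c$, $Q$ is a weighted average of the $q_m$. As $v$ falls to $v_0\coloneqq a-1/2+\sqrt{2c}$, every $q_m$ tends to $\sqrt{2c}=Q(v_0)$. Hence $Q$ is continuous at $v_0$.

It follows that $p-Q(\mu-p)$ is strictly increasing and has a connected graph. It is negative at $p=0$ and positive for $p>1$, so it has exactly one zero. At that zero search is active if and only if $\mu-v_0>Q(v_0)$, that is, if and only if $\mu-a>2\sqrt{2c}-1/2$. Converting units gives the theorem.

For the corollary, $B/M$ is at least a weighted average of the numbers $\min\{1,q_m\}$, each of which is at least $\sqrt{2c}$. Once $1/N<1/2-c$, it equals such an average, and $q_m\le1/N+s(1/N)\to\sqrt{2c}$. \qed

\subsection{Theorem \ref{statics} Proof}

Here $\pi_N=1/N$, $B=1$, and $Q=1/M$. If $N=2$, then $\pi_2>1/2-c$ and $M=1$. The size of the jump for $N\ge3$ follows from (\ref{M}).

Consider the effect of $N$. By (\ref{rec}) and (\ref{reach}), $R_1,\dots,R_N$ are the same functions of $\pi_N$ in the markets with $N$ and with $N+1$ firms. In the larger market $\pi_N<1/N$, so these probabilities are weakly larger, by Claim \ref{mono}. In the smaller market $M$ counts $R_N$, fully or in part, only if $c\le1/2-1/N$. In that case the larger market also counts $R_{N+1}>0$. Otherwise the larger market counts $R_N>0$ and the smaller one does not. Either way, $M$ is strictly larger with $N+1$ firms.

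It remains to bound the elasticities for $N\ge3$, away from the threshold. Let a dot denote the operator $2c\,d/dc$. In the original units $p=Q(2\kappa c)/(2\kappa)$, so we must show that
\begin{equation}\label{goal}
0<\dot Q\le Q\text{ .}
\end{equation}
Call the case $c>1/2-1/N$ the \emph{upper regime}. Let $\xi_m\coloneqq-\dot\pi_m$. Whenever $\rho_m<1$,
\begin{equation}\label{dots}
\dot s_m=s_m-\eta_m\xi_m,\qquad\dot\rho_m=\rho_m-\frac{\rho_m\xi_m}{1-2\pi_m},\qquad-\dot{\tilde\pi}_m=\rho_m\pi_m+(1-\rho_m-\eta_m)\xi_m\text{ .}
\end{equation}

Fix $2\le m<N$. Drop the subscript $m$, and write $+$ for the subscript $m+1$. Put
\[
\tilde\xi\coloneqq-\dot{\tilde\pi}_+,\qquad\tilde\ell\coloneqq1-\tilde\pi_+,\qquad\omega\coloneqq\frac{1-\pi}{1-m\pi},\qquad\tilde\omega\coloneqq\frac{1-\tilde\pi_+}{1-m\tilde\pi_+}\text{ .}
\]
Differentiating (\ref{rec}) gives
\begin{equation}\label{drec}
\dot s-\omega\xi=\dot s_+-\tilde\omega\tilde\xi\text{ .}
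\end{equation}
In the upper regime with $m=N-1$, we have $\tilde\pi_+=0$ and $s_+=1/2+c$, so the right side equals $2c$.

\begin{claim}\label{xi}
Whenever $\rho_m<1$, we have $0\le\xi_m\le\rho_m(1-m\pi_m)$ and $\dot\rho_m\ge\rho_m(1-\rho_m)$.
\end{claim}
\begin{proof}
For $m=N$, $\xi_N=0$. We prove the lower bound on $\xi$ by downward induction. In the upper regime with $m=N-1$, (\ref{drec}) gives $(\omega+\eta)\xi=s-2c\ge0$. In every other case, (\ref{dots}) and (\ref{drec}) give
\[
(\omega+\eta)\xi=\bigl[\tilde\omega(1-\rho_+-\eta_+)+\eta_+\bigr]\xi_++\bigl[\tilde\omega\rho_+\pi_++s-s_+\bigr]\text{ .}
\]
The first bracket is nonnegative by (\ref{id2}) with $K=m+1$. Since $\tilde\omega\ge1$ and $s\ge\sqrt{2c}$, the second is at least $\sqrt{2c}-\rho_+(1-2\pi_+)=\sqrt{2c}\,(1-\sqrt{1-2\pi_+})\ge0$.

For the upper bound, fix $y\in(e_{m+1},e_m)$. By Theorem \ref{main}, $h(y)$ is the maximal payoff of a consumer with $m$ firms tied at $y$. It is therefore nonincreasing in $c$, and so $\pi(y)$ is nondecreasing in $c$. Differentiating
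\[
y-v+s_+=\int_{\tilde\pi_+}^{\pi(y)}\frac{1-z}{1-mz}dz
\]
shows that the right side of (\ref{drec}) is nonnegative. Thus $\omega\xi\le\dot s\le s=\rho\ell$, which is the upper bound. The bound on $\dot\rho$ follows from (\ref{dots}), because $1-m\pi\le1-2\pi$.
\end{proof}

\begin{claim}\label{ratio}
Each ratio $r_m\coloneqq R_{m+1}/R_m$, $1\le m<N$, has $\dot r_m<0$.
\end{claim}
\begin{proof}
For $m=1$, we have $1-r_1=(1/\rho_2+\pi_2/\ell_2)^{-1}$, which is strictly increasing in $c$ by Claim \ref{xi}. For $m\ge2$, (\ref{reach}) and (\ref{drec}) give
\[
\frac{\dot r}{r}=-\frac{\dot\rho}{1-\rho}+\frac{m\omega\xi}{\ell}-\frac{m\tilde\omega\tilde\xi}{\tilde\ell}
=-\frac{\dot\rho}{1-\rho}+m\omega\xi\,\frac{\pi-\tilde\pi_+}{\ell\tilde\ell}+\frac{m(\dot s-\dot s_+)}{\tilde\ell}\text{ .}
\]

First suppose that $\rho_+<1$, and let $G\coloneqq s_+-s$. By (\ref{rec}), $\pi-\tilde\pi_+\le G$. Also $\omega\xi\le\rho\ell$ and $\dot s-\dot s_+\le-G+\eta_+\xi_+$. The terms in $G$ sum to $-m(1-\rho)G/\tilde\ell\le0$. Using Claim \ref{xi} and $\tilde\ell\ge\rho_+$,
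\[
\frac{\dot r}{r}\le-\rho+\frac{m\eta_+\xi_+}{\tilde\ell}\le-\rho+\rho_+\cdot\frac{m\pi_+\bigl(1-(m+1)\pi_+\bigr)}{1-2\pi_+}\text{ .}
\]
The last fraction is at most $m\pi_+(1-(m-1)\pi_+)\le m/(4(m-1))\le1/2$. Since $\pi_+\le1/3$, we have $\rho_+\le\sqrt3\sqrt{2c}\le\sqrt3\rho$. Hence $\dot r<0$.

Now suppose that $\rho_+=1$, so that $m=N-1$ and we are in the upper regime. Put $X\coloneqq\omega\xi/\ell=\xi/(1-m\pi)$. By (\ref{drec}), $X\le\rho-2c/\ell\le\rho(1-2c)$. By (\ref{dots}), $\dot\rho\ge\rho(1-X)$. Since $\tilde\xi=0$,
\[
(1-\rho)\frac{\dot r}{r}\le-\rho+X\bigl(1+(N-2)(1-\rho)\bigr)\le\rho\bigl[(N-2)(1-\rho)(1-2c)-2c\bigr]\text{ .}
\]
In this regime $1-2c<2/N$ and $2c>(N-2)/N\ge1/3$, so $\rho\ge\sqrt{2c}>1/2$. The bracket is therefore negative.
\end{proof}

By Claim \ref{ratio}, $\dot M<0$, and so $\dot Q>0$. For the other half of (\ref{goal}), let $w_m\coloneqq R_m/M$ for the positions $m$ counted in $M$. Since $B=1$,
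\[
Q=\sum_mw_mq_m+\frac{R_N}{M}\,\mathbf 1\{\text{upper regime}\}\text{ .}
\]
By Claim \ref{ratio}, $\dot R_m/R_m$ decreases in $m$, whereas $q_m$ increases in $m$. The sum $\sum_m\dot w_mq_m$ is the covariance of these two sequences under the weights $w$, so it is nonpositive. The ratio $R_N/M$ is also nonincreasing in $c$. Finally, by (\ref{dots}) and Claim \ref{xi},
\begin{equation}\label{qdot}
\dot q_m=s_m-(1+\eta_m)\xi_m\le s_m\quad(m\ge2),\qquad\dot q_1=s_2-\rho_2\pi_2-(1-\rho_2)\xi_2\le s_1\text{ .}
\end{equation}
Hence
\begin{equation}\label{Qdot}
\dot Q\le\sum_mw_ms_m\le\sum_mw_mq_m\le Q\text{ ,}
\end{equation}
which proves (\ref{goal}). \qed

\subsection{Proposition \ref{welfare} Proof}

In the rescaled units, a consumer's payoff is $h(v)=\mu+\Psi(c)$, where $\Psi\coloneqq(1-q_1)^2/2-Q$. In the original units it is $\mu+\Psi(2\kappa c)/(2\kappa)$. Its derivative in $\kappa$ therefore has the sign of $\dot\Psi/2-\Psi$.

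For $N=2$, $\Psi=(1/2-c)^2/2-1$, and this sign is positive. For $N\ge3$, let $c\to0$. Then every $\rho_m$ and $s_m$ tends to $0$, and (\ref{rec}) shows that every $\pi_m$ tends to $1/N$. So $q_1$ and $Q$ tend to $1/N$. By Claim \ref{xi}, (\ref{qdot}) and (\ref{Qdot}), $\dot q_1$ and $\dot Q$ tend to $0$. Thus
\[
\frac{\dot\Psi}{2}-\Psi\ \longrightarrow\ \frac1N-\frac12\left(1-\frac1N\right)^2=\frac{2N-(N-1)^2}{2N^2}\text{ ,}
\]
which is positive for $N=3$ and negative for $N\ge4$. \qed

\end{document}
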